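\documentclass[fleqn,leqno]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\newcommand{\IP}{\mathbb P}
\newcommand{\IQ}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\wass}{\mathcal W}
\newcommand{\Bu}{\mathcal B}
\newcommand{\Gw}{\mathcal{GW}}
\newcommand{\Gwhat}{\widehat{\mathcal{GW}}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Var}{Var}

\begin{document}

\title{Limit laws of the Gaussian Wasserstein distance:\\ a proof without derivatives}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the limit theorems of Rippl, Munk and Sturm for the Wasserstein distance between Gaussian laws with estimated parameters. Two exact matrix identities write the estimation error as a linear form plus a quadratic form in the errors of the sample moments. All the limit laws, for one or two samples and for equal or different distributions, then follow from the central limit theorem by continuity. The argument also covers singular covariance matrices, gives the null limit as an explicit weighted sum of $\chi^2$ variables, and corrects the stated two sample variance.
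\end{abstract}

\section{Introduction}

For probability measures $\IP,\IQ$ on $\R^d$ with finite second moments, the squared Wasserstein distance $\wass_2^2(\IP,\IQ)$ is the least value of $\mathbb E\|X-Y\|^2$ over all pairs with $X\sim\IP$ and $Y\sim\IQ$. Throughout, $\IP=N(\mu,\Sigma)$ and $\IQ=N(\nu,\Xi)$. For such laws (see \cite{DL,OP,GS})
\begin{equation}\label{eq:GW}
 \Gw:=\wass_2^2(\IP,\IQ)=\|\mu-\nu\|^2+\Bu(\Sigma,\Xi),
\end{equation}
where, for symmetric non-negative definite matrices $A$ and $B$,
\begin{equation}\label{eq:B}
 \Bu(A,B)=\tr A+\tr B-2\tr\big[(A^{1/2}BA^{1/2})^{1/2}\big].
\end{equation}
We write $\|\cdot\|$ for the Euclidean norm of a vector and for the Frobenius norm of a matrix, ${}^t$ for transposition and $\Rightarrow$ for convergence in law.

Let $X_1,\dots,X_n\sim\IP$ and $Y_1,\dots,Y_m\sim\IQ$ be independent observations. Denote the sample means by $\hat\mu,\hat\nu$ and the sample covariance matrices by $\hat\Sigma,\hat\Xi$; either of the usual divisors may be used. The one and two sample estimators of $\Gw$ are
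\[
 \Gwhat_n=\|\hat\mu-\nu\|^2+\Bu(\hat\Sigma,\Xi),\qquad
 \Gwhat_{n,m}=\|\hat\mu-\hat\nu\|^2+\Bu(\hat\Sigma,\hat\Xi).
\]
Rippl, Munk and Sturm \cite[Theorems 2.1--2.3]{RMS} found their limit laws for $\Sigma$ and $\Xi$ of full rank. If $\IP\ne\IQ$, the error is asymptotically normal at rate $\sqrt n$. If $\IP=\IQ$, the rate is $n$ and the limit is a quadratic form in Gaussian variables.

\paragraph{Limit laws from two identities}
Our proof is modeled on the case $d=1$. Write $\hat\Sigma=u^2M$ and $\hat\Xi=v^2N$, where $u,v$ are the true standard deviations, so that $M,N\to1$. Then
\begin{align*}
 (u\sqrt M-v\sqrt N)^2&=(u^2-uv)M+(v^2-uv)N+uv(\sqrt M-\sqrt N)^2,\\
 (\sqrt M-\sqrt N)^2&=\frac{(M-N)^2}{(\sqrt M+\sqrt N)^2}.
\end{align*}
The linear terms in the first line give the normal limit and vanish if $u=v$. The second line gives the limit of what remains, since its denominator tends to a constant. Both lines have exact matrix versions, Lemmas \ref{lem:reduction} and \ref{lem:midpoint}, and each takes a few lines to prove.

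\paragraph{Comparison to known proofs}
The proof in \cite{RMS} expands the matrix square root to second order by contour integration, applies the chain rule to the nested roots in \eqref{eq:B}, and then uses the delta method. The variance requires a separate calculation with spectral projections.

Shorter routes have appeared since. Mordant and Segers \cite[Lemma 4.13]{MS} obtain the first derivative of $\Bu$ from that of $A\mapsto\tr A^{1/2}$, and they correct the formula of \cite{RMS} for it. This derivative can also be obtained from the variational formula in \cite[Theorem 2]{BJL} by an envelope argument. It does not determine the limit for $\IP=\IQ$. For that case one can follow Kroshnin, Spokoiny and Suvorikova \cite{KSS}, who, in their work on barycenters, express $\Bu$ through the optimal transport map and differentiate this map. Chen, Li, Tian and Zhu \cite{CLTZ} treat the one sample problem by a resolvent expansion of all orders in the standardized sample covariance. They obtain finite sample bounds that allow singular matrices, and the linear term of their expansion is the one sample version of ours.

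These arguments first establish a derivative or an expansion of a matrix function. The proof below needs neither, and there is no Taylor remainder to estimate. The only analytic property of the matrix square root that we use is continuity. One decomposition serves for all three theorems, and the variance appears directly as a sum of squares.

The ingredients of the two identities are known in other settings. Lemma~\ref{lem:reduction} combines the invariance of the last term of \eqref{eq:B} under $(A,B)\mapsto(JAJ^t,(J^t)^{-1}BJ^{-1})$, familiar for the quantum fidelity \cite{U}, with the balancing transformation of control theory \cite{LHPW}. The quadratic form in Lemma \ref{lem:midpoint} is the Bures--Wasserstein metric tensor \cite{H,T,BJL}. That lemma can be read off from the geodesics in \cite[Section 4]{BJL}: they have constant speed and are quadratic in time, so the velocity at the midpoint is the difference of the endpoints. We verify it directly, starting from the same transport formula as \cite{KSS}. Our contribution is the observation that these two identities together replace the differential calculus.

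\smallskip

Section \ref{s.results} states the theorems and relates them to the formulation in \cite{RMS}. Section \ref{s.app} records two consequences for inference. Section \ref{s.proof} contains the proof, and the appendix recalls two textbook facts on matrices.

\section{Main Results}\label{s.results}

The matrices $\Sigma$ and $\Xi$ may be singular unless stated otherwise. Put
\[
 \delta=\mu-\nu,\qquad R=(\Sigma^{1/2}\Xi\Sigma^{1/2})^{1/2},\qquad R'=(\Xi^{1/2}\Sigma\Xi^{1/2})^{1/2},
\]
and
\begin{equation}\label{eq:var}
 \upsilon^2=4\delta^t\Sigma\delta+2\|\Sigma-R\|^2,\qquad
 \tilde\upsilon^2=4\delta^t\Xi\delta+2\|\Xi-R'\|^2 .
\end{equation}
For comparison with \cite{RMS}, let $(\kappa_l,q_l)$ and $(\kappa_l,r_l)$, $l=1,\dots,d$, be orthonormal eigenpairs of $\Sigma^{1/2}\Xi\Sigma^{1/2}$ and of $\Xi^{1/2}\Sigma\Xi^{1/2}$, respectively.

\begin{theorem}[One sample, normal limit]\label{thm:one}
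As $n\to\infty$,
\[
 \sqrt n\,\big(\Gwhat_n-\Gw\big)\Rightarrow N(0,\upsilon^2).
\]
If $\Sigma,\Xi$ have full rank and $\IP\neq\IQ$, then $\upsilon^2>0$ and
\begin{equation}\label{eq:var1}
 \upsilon^2=4\delta^t\Sigma\delta+2\tr(\Sigma^2)+2\tr(\Sigma\Xi)
 -4\sum_{l=1}^d\kappa_l^{1/2}r_l^t\Xi^{-1/2}\Sigma\Xi^{1/2}r_l .
\end{equation}
\end{theorem}

\begin{theorem}[Two samples, normal limit]\label{thm:two}
Let $n,m\to\infty$ with $n/(n+m)\to a\in[0,1]$. Then
\[
 \sqrt{\frac{nm}{n+m}}\,\big(\Gwhat_{n,m}-\Gw\big)\Rightarrow N(0,\varpi^2),
 \qquad \varpi^2=(1-a)\upsilon^2+a\tilde\upsilon^2 .
\]
If $\Sigma,\Xi$ have full rank and $\IP\neq\IQ$, then $\varpi^2>0$ and
\begin{equation}\label{eq:var2}
\begin{split}
 \varpi^2={}&4\delta^t\big((1-a)\Sigma+a\Xi\big)\delta
   +2\tr\big((1-a)\Sigma^2+a\Xi^2\big)+2\tr(\Sigma\Xi)\\
 &-4\sum_{l=1}^d\kappa_l^{1/2}q_l^t\big((1-a)\Sigma+a\Sigma^{-1/2}\Xi\Sigma^{1/2}\big)q_l .
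\end{split}
\end{equation}
\end{theorem}

\begin{remark}[The two sample variance]
Formula \eqref{eq:var1} is that of \cite{RMS}. Formula \eqref{eq:var2} differs in two places from Theorem 2.2 in the arXiv version of \cite{RMS}, and both changes are necessary.

First, that statement has $2a\tr(\Sigma\Xi)$ in place of $2\tr(\Sigma\Xi)$. For $d=1$ and $\Sigma=\Xi=1$ this gives $4\delta^2-2(1-a)$, which can be negative. The calculation in Section 4.3 of \cite{RMS} has the correct coefficient.

Second, that statement has an additional term, equal to $-2(1-a)$ times
\[
 \sum_{i\ne j,\ \lambda_i=\lambda_j}(p_i^tRp_j)^2,
\]
where $(\lambda_i,p_i)$ are orthonormal eigenpairs of $\Sigma$. This sum depends on the choice of eigenvectors. For $\Sigma=I$ and $\Xi=\diag(1,4)$ it is $0$ in the standard basis and $1/2$ after a rotation by $\pi/4$. It comes from the derivative formula that was corrected in \cite{MS}.
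\end{remark}

For $\IP=\IQ$ both variances are zero, and the limit appears at the next order.

\begin{theorem}[One and two samples, $\IP=\IQ$]\label{thm:null}
Let $\IP=\IQ$ and let $\lambda_1,\dots,\lambda_k$ be the positive eigenvalues of $\Sigma$, counted with multiplicity. With independent standard normal variables $\zeta_i,\zeta_{ij}$, put
\begin{equation}\label{eq:Z}
 Z=\sum_{i=1}^k\lambda_i\zeta_i^2+\sum_{1\le i\le j\le k}\frac{\lambda_i\lambda_j}{\lambda_i+\lambda_j}\,\zeta_{ij}^2 .
\end{equation}
Then, for sample sizes as in Theorems \ref{thm:one} and \ref{thm:two},
\[
 n\,\Gwhat_n\Rightarrow Z
 \qquad\text{and}\qquad
 \frac{nm}{n+m}\,\Gwhat_{n,m}\Rightarrow Z .
\]
In particular, $n\,\Gwhat_{n,n}\Rightarrow2Z$.
\end{theorem}

In \cite{RMS} these limits are described through the second derivative of \eqref{eq:GW}. Remark \ref{r.hessian} connects the two descriptions.

\begin{remark}[Singular covariance matrices]
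Remark 4.2 of \cite{RMS} suggests, on the basis of simulations, that the rank assumption can be removed, and notes that differentiation fails there. The theorems above confirm this. For singular matrices the normal limit may be degenerate although $\IP\ne\IQ$. For example, $\upsilon^2=0$ if $\delta=0$, $\Sigma=\diag(1,0)$ and $\Xi=I$.
\end{remark}

\section{Applications}\label{s.app}

The variances in \eqref{eq:var} are continuous functions of the parameters, so they are estimated consistently by inserting the sample moments. Whenever the limiting variance is positive, Theorems \ref{thm:one} and \ref{thm:two} therefore give asymptotic confidence intervals for $\Gw$.

Theorem \ref{thm:null} gives critical values for testing $\IP=\IQ$. If the reference law has covariance $\sigma^2I$, then
\[
 Z=\sigma^2\big(\chi^2_d+\tfrac12\chi^2_{d(d+1)/2}\big)
\]
with independent $\chi^2$ variables. The protein example in \cite[Section 3.1]{RMS} has $d=3$, so its null limit is $\sigma^2(\chi^2_3+\frac12\chi^2_6)$. The law stated there, $\sigma^2(2\chi^2_3+6\tilde\chi^2_3+\frac32\chi^2_6)$, is stochastically larger and leads to an asymptotically conservative test.

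\section{Proof of Theorems \ref{thm:one}, \ref{thm:two} and \ref{thm:null}}\label{s.proof}

Section \ref{ss.id} proves the two identities and Section \ref{ss.limit} deduces all the limit laws. Section \ref{ss.var} rewrites the variances in the forms \eqref{eq:var1} and \eqref{eq:var2}.

\subsection{Two matrix identities}\label{ss.id}

Take a singular value decomposition $\Sigma^{1/2}\Xi^{1/2}=O_1KO_2^t$. Here $O_1,O_2$ are orthogonal and $K=\diag(s_1,\dots,s_k,0,\dots,0)$ with all $s_i>0$. Then $R=O_1KO_1^t$ and $R'=O_2KO_2^t$, as one sees by squaring. The matrices $U=\Sigma^{1/2}O_1$ and $V=\Xi^{1/2}O_2$ satisfy
\begin{equation}\label{eq:UV}
 UU^t=\Sigma,\qquad VV^t=\Xi,\qquad U^tV=V^tU=K .
\end{equation}
Define
\begin{equation}\label{eq:Gamma}
\begin{split}
 \Gamma&=U^tU-K=O_1^t(\Sigma-R)O_1,\\
 \Gamma'&=V^tV-K=O_2^t(\Xi-R')O_2 .
\end{split}
\end{equation}

\begin{lemma}[Reduction to a common covariance]\label{lem:reduction}
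For all non-negative definite $d\times d$ matrices $M$ and $N$,
\[
 \Bu(UMU^t,VNV^t)=\tr(\Gamma M)+\tr(\Gamma'N)+\Bu\big(K^{1/2}MK^{1/2},K^{1/2}NK^{1/2}\big).
\]
\end{lemma}

\begin{proof}
The eigenvalues of a product of square matrices do not change under a cyclic permutation of the factors. Hence the last trace in \eqref{eq:B} is the sum of the square roots of the eigenvalues of $AB$. By \eqref{eq:UV}, the products belonging to the two sides of the claim are $UMKNV^t$ and $K^{1/2}MKNK^{1/2}$. Both have the eigenvalues of $KMKN$, so the square root terms agree. The other terms agree by the definition of $\Gamma$ and $\Gamma'$.
\end{proof}

For a positive definite matrix $C$ consider the linear map $L_C(E)=CE+EC$. In an orthonormal eigenbasis of $C$, with eigenvalues $c_i$, it multiplies the entry $E_{ij}$ by $c_i+c_j>0$. So it is invertible, and for symmetric $H$ we can define
\begin{equation}\label{eq:psi}
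 \psi(C,H)=\tfrac12\tr\big(H\,L_C^{-1}(H)\big)=\frac12\sum_{i,j}\frac{H_{ij}^2}{c_i+c_j},
\end{equation}
where the entries are taken in that basis. The first expression shows that $\psi$ is continuous in $(C,H)$.

\begin{lemma}[Midpoint formula]\label{lem:midpoint}
For positive definite $A$ and $B$ put
\[
 T=A^{-1/2}(A^{1/2}BA^{1/2})^{1/2}A^{-1/2},\qquad S=\tfrac12(I+T),\qquad C(A,B)=SAS .
\]
Then $C(A,B)$ is positive definite and continuous in $(A,B)$, $C(A,A)=A$, and
\[
 \Bu(A,B)=\psi\big(C(A,B),\,B-A\big).
\]
\end{lemma}

\begin{proof}
The matrix $T$ is positive definite, continuous in $(A,B)$, and equal to $I$ if $A=B$. This gives the claims on $C=C(A,B)$. Put $D=T-I$. Since $TAT=B$ and $\tr(TA)=\tr[(A^{1/2}BA^{1/2})^{1/2}]$, multiplying out gives
\[
 \Bu(A,B)=\tr(DAD),\qquad B-A=SAD+DAS .
\]
As $S$ and $D$ commute, $E=S^{-1}D$ satisfies $SE=ES=D$. The two equations therefore read $\Bu(A,B)=\tr(ECE)$ and $B-A=CE+EC$. Thus $E=L_C^{-1}(B-A)$, and
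\[
 \psi(C,B-A)=\tfrac12\tr\big((CE+EC)E\big)=\tr(ECE)=\Bu(A,B).\qedhere
\]
\end{proof}

\subsection{Passage to the limit}\label{ss.limit}

The theorems concern only distributions, so we may take $X_i=\mu+U\xi_i$ and $Y_j=\nu+V\eta_j$ with independent standard normal vectors $\xi_i,\eta_j$ in $\R^d$. Let $\bar\xi,M$ be the sample mean and covariance matrix of the $\xi_i$, and $\bar\eta,N$ those of the $\eta_j$. Then
\[
 \hat\mu-\hat\nu=\delta+e\ \text{ with }\ e=U\bar\xi-V\bar\eta,\qquad
 \hat\Sigma=UMU^t,\qquad\hat\Xi=VNV^t .
\]
Put $\tau^2=nm/(n+m)$. To include the one sample case, set there $\bar\eta=0$, $N=I$, $\tau^2=n$ and $a=0$. We write $\Gwhat$ for either estimator.

If $z$ is a standard normal vector, the variables $z_i$, $z_i^2-1$ and $z_iz_j$ $(i<j)$ are centered and uncorrelated, with variances $1$, $2$ and $1$. Moreover, $M=n^{-1}\sum_i\xi_i\xi_i^t+O_P(1/n)$, and likewise for $N$. The multivariate central limit theorem thus yields
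\begin{equation}\label{eq:clt}
 \tau\,(\bar\xi,\,M-I,\,\bar\eta,\,N-I)\Rightarrow
 \big(\sqrt{1-a}\,g,\ \sqrt{1-a}\,G,\ \sqrt a\,g',\ \sqrt a\,G'\big).
\end{equation}
Here $g,g',G,G'$ are independent, and $g,g'$ are standard normal vectors. The matrices $G,G'$ are symmetric, with independent centered normal entries of variance $2$ on the diagonal and $1$ above it.

Let $\hat A,\hat B,K_0$ be the upper left $k\times k$ blocks of $K^{1/2}MK^{1/2}$, $K^{1/2}NK^{1/2}$ and $K$. All other entries of these matrices are zero, so passing to the blocks does not change $\Bu$. (If $k=0$, read $\Bu(\hat A,\hat B)=0$.) Apply Lemma \ref{lem:reduction} to $(M,N)$ and to $(I,I)$ and subtract. This gives the exact decomposition
\begin{equation}\label{eq:dec}
 \Gwhat-\Gw=\ell+\rho,
\end{equation}
where
\[
 \ell=2\delta^te+\tr\big(\Gamma(M-I)\big)+\tr\big(\Gamma'(N-I)\big),\qquad
 \rho=\|e\|^2+\Bu(\hat A,\hat B).
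\]

\medskip\noindent\textbf{The linear term.}
We have
\[
 \Var\tr(\Gamma G)=2\sum_i\Gamma_{ii}^2+4\sum_{i<j}\Gamma_{ij}^2=2\|\Gamma\|^2 .
\]
By \eqref{eq:UV} and \eqref{eq:Gamma}, the centered normal variable $2\delta^tUg+\tr(\Gamma G)$ therefore has variance $\upsilon^2$. Likewise $-2\delta^tVg'+\tr(\Gamma'G')$ has variance $\tilde\upsilon^2$. So \eqref{eq:clt} gives
\begin{equation}\label{eq:lin}
 \tau\ell\Rightarrow N\big(0,(1-a)\upsilon^2+a\tilde\upsilon^2\big).
\end{equation}

\medskip\noindent\textbf{The quadratic term.}
The matrix $\sqrt a\,G'-\sqrt{1-a}\,G$ has the same law as $G$. Hence \eqref{eq:clt} also gives
\[
 \big(\hat A,\ \hat B,\ \tau e,\ \tau(\hat B-\hat A)\big)\Rightarrow(K_0,K_0,\gamma,H),
 \qquad H_{ij}=\sqrt{s_is_j}\,G_{ij},
\]
where $\gamma\sim N(0,(1-a)\Sigma+a\Xi)$ is independent of $H$. As $K_0$ is positive definite, so are $\hat A$ and $\hat B$ with probability tending to one. On that event, by Lemma \ref{lem:midpoint},
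\[
 \tau^2\rho=\|\tau e\|^2+\psi\big(C(\hat A,\hat B),\,\tau(\hat B-\hat A)\big).
\]
The continuous mapping theorem and \eqref{eq:psi} now yield
\begin{equation}\label{eq:quad}
 \tau^2\rho\Rightarrow\|\gamma\|^2+\psi(K_0,H)
 =\|\gamma\|^2+\sum_{1\le i\le j\le k}\frac{s_is_j}{s_i+s_j}\,\zeta_{ij}^2,
\end{equation}
with $\zeta_{ii}=G_{ii}/\sqrt2$ and $\zeta_{ij}=G_{ij}$ for $i<j$.

\medskip\noindent\textbf{Conclusion.}
By \eqref{eq:quad}, $\tau\rho\to0$ in probability. So \eqref{eq:dec} and \eqref{eq:lin} give the limits in Theorems \ref{thm:one} and \ref{thm:two}.

If $\IP=\IQ$, then $\delta=0$ and $R=R'=\Sigma$, so $\Gw=0$ and $\ell=0$. In addition, the $s_i$ are the positive eigenvalues of $\Sigma$ and $\gamma\sim N(0,\Sigma)$. Thus \eqref{eq:quad} is Theorem \ref{thm:null}. \qed

\begin{remark}[The null limit as a Taylor term]\label{r.hessian}
Let $\Sigma$ have full rank. Perturb the parameters $(\mu,\mu,\Sigma,\Sigma)$ of \eqref{eq:GW} by $(h,h',J,J')\to0$, with $J,J'$ symmetric. By Lemma \ref{lem:midpoint} the value of \eqref{eq:GW} is then
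\[
 \|h-h'\|^2+\psi(\Sigma,J-J')+o(\|J-J'\|^2).
\]
The first two terms therefore form the quadratic Taylor term, which is half the second derivative. At $(Ug,Ug',UGU^t,UG'U^t)$ it has the law of $2Z$, and at $(Ug,0,UGU^t,0)$ that of $Z$. This is the description of the limits in \cite[Section~4.2]{RMS}. The factor $\frac12$ is present in the delta method stated there, but is missing from the final display.
\end{remark}

\subsection{The variance formulas}\label{ss.var}

Let $\Sigma$ and $\Xi$ have full rank. If $\upsilon^2=0$, then $\delta=0$ and $\Sigma^2=R^2=\Sigma^{1/2}\Xi\Sigma^{1/2}$, so $\IP=\IQ$. The same holds for $\tilde\upsilon^2$, which proves the positivity claims. Next,
\[
 \|\Sigma-R\|^2=\tr(\Sigma^2)+\tr(\Sigma\Xi)-2\tr(\Sigma R).
\]
Using $R'=O_2KO_2^t$ and $KV^{-1}=U^t$ we find
\[
 \tr\big(R'\,\Xi^{-1/2}\Sigma\Xi^{1/2}\big)=\tr(KV^{-1}UU^tV)=\tr(U^tUK)=\tr(\Sigma R).
\]
Since $R'=\sum_l\kappa_l^{1/2}r_lr_l^t$, this proves \eqref{eq:var1}. Exchanging the roles of $\Sigma$ and $\Xi$ gives
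\[
 \|\Xi-R'\|^2=\tr(\Xi^2)+\tr(\Sigma\Xi)-2\tr\big(R\,\Sigma^{-1/2}\Xi\Sigma^{1/2}\big).
\]
Insert the two squared norms into $(1-a)\upsilon^2+a\tilde\upsilon^2$ and use $R=\sum_l\kappa_l^{1/2}q_lq_l^t$ to obtain \eqref{eq:var2}. \qed

\appendix

\section{Two elementary facts on matrices}

Besides the spectral theorem and the singular value decomposition, we have used the following.

\begin{lemma}
\textup{(i)} For square matrices $X,Y$ of the same size, $XY$ and $YX$ have the same characteristic polynomial.
\textup{(ii)} The square root is continuous on the set of non-negative definite matrices.
\end{lemma}

\begin{proof}
(i) The two products are similar if $X$ is invertible, and invertible matrices are dense.
(ii) Let $A_n\to A$. The sequence $A_n^{1/2}$ is bounded because $\|A_n^{1/2}\|^2=\tr A_n$. Each of its cluster points is non-negative definite with square $A$, and hence equals $A^{1/2}$.
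\end{proof}

\begin{thebibliography}{99}

\bibitem{BJL}
R.~Bhatia, T.~Jain, and Y.~Lim.
On the Bures--Wasserstein distance between positive definite matrices.
{\em Expo. Math.}, 37(2):165--191, 2019. arXiv:1712.01504.

\bibitem{CLTZ}
Z.~Chen, J.~Li, K.~Tian, and Y.~Zhu.
Sample-optimal estimation of the Fr\'echet inception distance.
arXiv:2610.07114, 2026.

\bibitem{DL}
D.~C. Dowson and B.~V. Landau.
The Fr\'echet distance between multivariate normal distributions.
{\em J. Multivar. Anal.}, 12(3):450--455, 1982.

\bibitem{GS}
C.~R. Givens and R.~M. Shortt.
A class of Wasserstein metrics for probability distributions.
{\em Michigan Math. J.}, 31(2):231--240, 1984.

\bibitem{H}
M.~H\"ubner.
Explicit computation of the Bures distance for density matrices.
{\em Phys. Lett. A}, 163:239--242, 1992.

\bibitem{KSS}
A.~Kroshnin, V.~Spokoiny, and A.~Suvorikova.
Statistical inference for Bures--Wasserstein barycenters.
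{\em Ann. Appl. Probab.}, 31(3):1264--1298, 2021. arXiv:1901.00226.

\bibitem{LHPW}
A.~J. Laub, M.~T. Heath, C.~C. Paige, and R.~C. Ward.
Computation of system balancing transformations and other applications of simultaneous diagonalization algorithms.
{\em IEEE Trans. Automat. Control}, 32(2):115--122, 1987.

\bibitem{MS}
G.~Mordant and J.~Segers.
Measuring dependence between random vectors via optimal transport.
{\em J. Multivar. Anal.}, 189:104912, 2022. Numbering as in arXiv:2104.14023.

\bibitem{OP}
I.~Olkin and F.~Pukelsheim.
The distance between two random vectors with given dispersion matrices.
{\em Linear Algebra Appl.}, 48:257--263, 1982.

\bibitem{RMS}
T.~Rippl, A.~Munk, and A.~Sturm.
Limit laws of the empirical Wasserstein distance: Gaussian distributions.
{\em J. Multivar. Anal.}, 151:90--109, 2016. Statements and numbering as in arXiv:1507.04090.

\bibitem{T}
A.~Takatsu.
Wasserstein geometry of Gaussian measures.
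{\em Osaka J. Math.}, 48(4):1005--1026, 2011.

\bibitem{U}
A.~Uhlmann.
Transition probability (fidelity) and its relatives.
{\em Found. Phys.}, 41:288--298, 2011.

\end{thebibliography}

\end{document}
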